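\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dm}{d\mathsf{m}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
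\title{\bf The Exact Rate of Exponential Decay below the Ionization Threshold in Non-Relativistic Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spatial decay of all spectral subspaces of the spinless $N$-particle Pauli--Fierz Hamiltonian below the ionization threshold $\Sigma$. The coupling is arbitrary but non-zero, and there is no infrared cutoff. In every direction, the spectral projection of an energy interval with upper end $\lambda$ decays like $e^{-\rho_\lambda}$, up to subexponential factors. Here $\rho_\lambda$ is a Finsler version of Agmon's distance, built from the energies of dressed clusters. Griesemer's sufficient condition $\lambda+\beta^2<\Sigma$ for decay at the rate $\beta$ is thereby replaced by one that is necessary and sufficient, the boundary case apart. The lower bound is false at zero coupling. It is derived from a positivity property of multi-photon absorption amplitudes.
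\end{abstract}

\section{Introduction}

How far from the nuclei can the electrons of an atom be found if its energy does not suffice for ionization? In quantum mechanics the spectrum below the ionization threshold is discrete, and the answer changes only when the available energy passes an eigenvalue. Coupling to radiation fills the gaps with states made of an atom and some photons. An electron might absorb these photons and tunnel with their energy, whether or not the atom has a level there. We prove that this happens at every energy, and we find the resulting rate of decay.

Let $H$ be the Pauli--Fierz Hamiltonian of $N$ particles with coordinates $X\in\R^{3N}$ and mass $1/2$. Let $E=\inf\sigma(H)$, let $\Sigma$ be the ionization threshold, and let $E_\lambda(H)$ be the spectral projection of $(-\infty,\lambda]$. Griesemer \cite{G} proved that
\begin{equation}\label{int:old}
 \big\|e^{\beta|X|}E_\lambda(H)\big\|<\infty\qquad\text{if}\quad \lambda<\Sigma-\beta^2,
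\end{equation}
and that $\Sigma$ is the least sum of cluster energies. For spinless particles we define the energy $\mathcal E_n(P)$ of a dressed cluster of $n$ particles at the imaginary momentum $\ii P$, and we set
\begin{equation}\label{int:tau}
 \tau(\beta)=\inf\Big\{E_{n_0}+\sum_{c=1}^q\mathcal E_{n_c}(P_c)\ :\ q\ge1,\ \sum_{c=0}^qn_c=N,\ \sum_{c=1}^q\frac{|P_c|^2}{n_c}\le\beta^2\Big\}.
\end{equation}
Here $n_1,\dots,n_q\geq1$, and $E_{n_0}$ is the least energy of $n_0\geq 0$ particles in the field of the nuclei. One has $\tau(\beta)\ge\Sigma-\beta^2$. We prove, for every non-zero coupling and all $\lambda\in[E,\Sigma)$, that
\begin{equation}\label{int:new}
 \big\|e^{\beta|X|}E_\lambda(H)\big\|\ \begin{cases}<\infty&\text{if }\lambda<\tau(\beta),\\ =\infty&\text{if }\lambda>\tau(\beta).\end{cases}
\end{equation}
More precisely, if $\chi_X$ localizes the particles near $X$, and $I\subset[E,\Sigma)$ is any compact interval of positive length with upper end $\lambda$, then
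\begin{equation}\label{int:aniso}
 \log\|\chi_X1_I(H)\|=-\rho_\lambda(X)+o(|X|)\qquad(|X|\to\infty),
\end{equation}
with the distance $\rho_\lambda$ defined in \eqref{eq:rho}. These results hold for distinguishable particles, for bosons, and for one or two electrons without the Zeeman term. With the Zeeman term, or for three or more electrons, we obtain only the upper bound of Theorem~\ref{thm:abs}. Its sharpness in those cases remains open.

The proof of \eqref{int:aniso} has two parts. We first compare $\|\chi_X1_I(H)\|$ with the Green function of a Hamiltonian from which the binding has been removed. Then we compute the decay of this Green function. The difficulty lies in the lower bound of the first part. Spectral projections inside the continuum have no positivity, so one must show that a transition amplitude does not nearly vanish. We let the ground state absorb $m$ pairs of identical photons. Apart from rescattering near the nuclei, the amplitude of this process is the integral of a square against a positive measure on paths. For soft photons whose angular momenta are large and widely separated, rescattering turns out to be negligible.

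The first bound of the type \eqref{int:old} is due to Bach, Fr\"ohlich and Sigal \cite{BFS1}, for small coupling. Matte \cite{M16} and Griesemer and Ku{\ss}maul \cite{GK} proved pointwise versions of \eqref{int:old} with the same rate. The lower bounds we know of concern ground states in confining potentials: see Hiroshima and Matte \cite{HM} for the Nelson model, and Hiroshima and Tsujimoto \cite{HT} for the Pauli--Fierz model. The model for \eqref{int:aniso} is the theorem of Carmona and Simon \cite{CS}, by which Agmon's upper bound \cite{Ag} is exact for the positive ground state of an $N$-body Schr\"odinger operator. For fermions the sharp rate is known only in special cases, even without radiation \cite{Go}. We use Hiroshima's functional integral and its positivity \cite{H97,H00}. Defining decay rates by gluing paths is a familiar device from the study of Brownian motion in random potentials \cite{Sz}.

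Section~\ref{sec:abs} gives the upper bound in an abstract setting, and Section~\ref{sec:qed} states the main theorems. Section~\ref{sec:paths} prepares their proofs, which occupy Sections~\ref{sec:photons} and~\ref{sec:clusters}. Auxiliary results are collected in the Appendix.

\section{The Abstract Upper Bound}\label{sec:abs}

Let $H$ satisfy the hypotheses of \cite[Theorem~1]{G}. Thus $H$ is self-adjoint and bounded below in a subspace of $L^2(\R^n)\otimes\F$, and $[[H,f],f]=-2|\nabla f|^2$ in the form sense. This allows for spin and the Pauli principle. Let $\Sigma$ be the limit, as $R\to\infty$, of the least energy of states supported in $\{|x|\geq R\}$. We take the following fact from the proof of that theorem. For every $\hat\Sigma<\Sigma$ there is a positive multiple $W$ of the characteristic function of a ball about the origin such that
\[ \hat H:=H+W\ge\hat\Sigma. \]
The ball may be enlarged at will.

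\begin{theorem}[Upper bound]\label{thm:abs}
If $\lambda<\hat\Sigma$ and $\chi$ is a bounded function of $x$, then
\[ \|\chi E_\lambda(H)\|\le\int_0^\infty e^{\lambda t}\|\chi e^{-t\hat H}W\|\,dt. \]
\end{theorem}

\begin{proof}
The operator $e^{-t\hat H}e^{tH}E_\lambda(H)$ tends to zero in norm as $t\to\infty$. Its derivative is $-e^{-t\hat H}We^{tH}E_\lambda(H)$. Integrate, and use $\|e^{tH}E_\lambda(H)\|\le e^{\lambda t}$.
\end{proof}

\emph{Remark.} The double commutator identity gives Davies' estimate \cite{Da},
\begin{equation}\label{eq:davies}
 \|e^fe^{-t\hat H}e^{-f}\|\le e^{-t(\hat\Sigma-\beta^2)}\qquad\text{if }|\nabla f|\le\beta .
\end{equation}
Hence Theorem~\ref{thm:abs} contains \eqref{int:old}.

\section{Charges Coupled to Quantized Radiation}\label{sec:qed}

Let $\h=\{f\in L^2(\R^3;\C^3):k\cdot f(k)=0\}$. Let $\F$ be the bosonic Fock space over $\h$, with vacuum $\Omega$, field operators $\phi(f)=a(f)+a^*(f)$ and field energy $H_f=\mathrm d\Gamma(|k|)$. In $\H=L^2(\R^{3N})\otimes\F$ we consider
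\[ H=H_N=\Pi^2+V+H_f,\qquad \Pi=\big(-\ii\nabla_{x_p}+\sqrt\alpha\,\phi(G_{x_p})\big)_{p=1}^N . \]
The three components of $G_x(k)$ are the projections of the standard basis vectors onto $k^\perp$, multiplied by $|k|^{-1/2}1_{\{|k|\le\Lambda\}}e^{-\ii k\cdot x}$. The numbers $\alpha,\Lambda>0$ are arbitrary. As in \cite{G} we assume that
\[ (H)\quad\begin{cases}V(X)=\sum_pv(x_p)+\sum_{p<p'}w(x_p-x_{p'}),\quad v,w\in L^2_{\rm loc}(\R^3;\R),\\ w\text{ is even, and }v(x),w(x)\to0\text{ as }|x|\to\infty.\end{cases} \]
Then $H$ is self-adjoint on $D(-\Delta+H_f)$ \cite{HH}, and Section~\ref{sec:abs} applies.

Let $B(X,r)=\{X':|x'_p-x_p|\le r\text{ for all }p\}$, and let $\chi_X$ be the characteristic function of $B(X,1)$. We write $\chi_X\Omega$ for the vector $\chi_X\otimes\Omega$. We assume $E<\Sigma$ and fix numbers $E\le\lambda<\hat\Sigma<\Sigma$. We also fix $W$ as above, with $B(0,1)\subset\supp W$, and put
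\[ \G_\mu(X)=\int_0^\infty e^{\mu t}\|\chi_Xe^{-t\hat H}W\|\,dt\qquad(E\le\mu\le\lambda). \]

\begin{theorem}[The upper bound is attained]\label{thm:low}
Assume (H). Let $I\subset[E,\lambda]$ be a compact interval with upper end $\lambda$, of positive length unless $\lambda=E$. Then for every $\eps>0$ and all sufficiently large $|X|$,
\[ e^{-\eps|X|}\G_\lambda(X)\le\|\chi_X1_I(H)\|\le\G_\lambda(X). \]
\end{theorem}

We next express the decay of $\G_\lambda$ in terms of cluster Hamiltonians. Let $H_n^0$ be $H_n$ with $v=0$, and let $E_n=\inf\sigma(H_n)$, $E_n^0=\inf\sigma(H_n^0)$ and $E_0=0$. For $u\in\R^3$ let $\mathbf u=(u,\dots,u)\in\R^{3n}$ and
\begin{equation}\label{eq:L}
 \cL_n(u)=-\lim_{\N\ni t\to\infty}\frac1t\log\sprod{\chi_{t\mathbf u}\Omega}{e^{-tH_n^0}\chi_0\Omega},\qquad \mathcal E_n(P)=\inf_u\big(\cL_n(u)-P\cdot u\big).
\end{equation}
For $\alpha=0$ one has $\mathcal E_n(P)=E_n^0-|P|^2/n$, the energy at total momentum $\ii P$.

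A configuration $X\ne0$ divides the particles into clusters. Cluster $0$ consists of the $n_0$ particles with $x_p=0$. The others form clusters $c=1,\dots,q$ of $n_c$ particles with a common position. Let $\mathcal T_X$ be the space of all $U\in\R^{3N}$ that vanish on cluster $0$ and have a common value $u_c$ on each cluster $c$. For $U\in\mathcal T_X$ we set
\[ \cL(X,U)=E_{n_0}+\sum_{c=1}^q\cL_{n_c}(u_c),\qquad F_\lambda(X,U)=\inf_{t>0}t\big(\cL(X,U/t)-\lambda\big), \]
and we set $F_\lambda(0,0)=0$. Every Lipschitz curve $y$ satisfies $\dot y\in\mathcal T_y$ almost everywhere, with $\mathcal T_0=\{0\}$. So we may define
\begin{equation}\label{eq:rho}
 \rho_\lambda(X)=\inf\Big\{\int_0^1F_\lambda(y,\dot y)\,ds\ :\ y\text{ Lipschitz},\ y(0)=0,\ y(1)=X\Big\}.
\end{equation}

\begin{theorem}[Cluster formula]\label{thm:rho}
Assume (H). The limit in \eqref{eq:L} exists and is continuous in $u$, and $\cL(X,U)\ge\Sigma+|U|^2/4$. Moreover
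\[ \log\G_\lambda(X)=-\rho_\lambda(X)+o(|X|)\qquad(|X|\to\infty). \]
\end{theorem}

\begin{corollary}[Exact rate of decay]\label{cor}
Assume (H). Then \eqref{int:aniso} holds. For all $\beta\geq0$, \eqref{int:new} holds, also with $1_I(H)$ in place of $E_\lambda(H)$, and $\tau(\beta)\ge\Sigma-\beta^2$.
\end{corollary}

\begin{proof}
The two theorems give \eqref{int:aniso}. Since $|U|^2=\sum n_c|u_c|^2$, the Cauchy--Schwarz inequality turns \eqref{int:tau} into
\[ \tau(\beta)=\inf\{\cL(X,U)-\beta|U|:X\neq0,\ U\in\mathcal T_X\}. \]
So $\tau(\beta)\ge\Sigma-\beta^2$, and $\tau$ is concave and continuous.

If $\lambda<\tau(\beta)$, then $\lambda\le\tau(\beta')$ for some $\beta'>\beta$. Hence $F_\lambda(X,U)\ge\beta'|U|$ and $\rho_\lambda(X)\ge\beta'|X|$. Summing \eqref{int:aniso} over $X\in\mathbb Z^{3N}$ gives boundedness.

If $\lambda>\tau(\beta)$, then $\cL(X,U)-\lambda<\beta|U|$ for some $X$ and $U$. By continuity we may assume that $U$ has the same clusters as $X$. The straight segment gives $\rho_\lambda(U)<\beta|U|$. As $\rho_\lambda$ is homogeneous, $e^{\beta|RU|}\|\chi_{RU}1_I(H)\|\to\infty$ for $R\to\infty$.
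\end{proof}

\emph{Remarks.} (1) For $\alpha=0$, Theorem~\ref{thm:low} is false. The rate is then at least $\sqrt{\Sigma-\lambda'}$, where $\lambda'$ is the largest atomic eigenvalue not exceeding $\lambda$.

(2) The states used for the lower bound are symmetric in the particles, so the results hold for bosons. They also hold for two electrons in the model of \cite{G} with $g=0$. Their Hilbert space lies in $\H\otimes\C^4$ and contains all symmetric functions times the spin singlet.

\section{Path Integrals}\label{sec:paths}

Let $\EE_Y$ be the expectation for Brownian motion $\gamma=(\gamma^1,\dots,\gamma^N)$ with generator $\Delta$, started at $Y$. Nelson's isometries
\[ (\iota_sf)(k_0,k)=\pi^{-1/2}e^{-\ii sk_0}|k|^{1/2}(k_0^2+k^2)^{-1/2}f(k) \]
satisfy $\iota_s^*\iota_t=e^{-|s-t||k|}$. Put $K^p_{s,t}=\sqrt\alpha\int_s^t\iota_rG_{\gamma^p_r}\cdot d\gamma^p_r$, $K_{s,t}=\sum_pK^p_{s,t}$, $S_{s,t}=\frac12\|K_{s,t}\|^2$, and
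\begin{equation}\label{eq:T}
\begin{split}
 T_{s,t}&=\Gamma(\iota_t)^*e^{-\ii\phi(K_{s,t})}\Gamma(\iota_s)\\
 &=e^{-S_{s,t}}\,e^{-\ii a^*(\iota_t^*K_{s,t})}e^{-(t-s)H_f}e^{-\ii a(\iota_s^*K_{s,t})}.
\end{split}
\end{equation}
These operators are contractions, and $T_{r,t}=T_{s,t}T_{r,s}$. We omit the subscripts when they refer to the whole path. Let $\hat V=V+W$. Let $b$ be a bounded, smooth, real, divergence free vector field, and let $\hat H(b)$ be $\hat H$ with $\Pi+b$ in place of $\Pi$. The Feynman--Kac formula (\cite{H97}; \cite[Theorem~1.1, Remark~1.3, Corollary~1.4]{M21}) states that
\begin{equation}\label{eq:FK}
 \sprod{\ph}{e^{-t\hat H(b)}\psi}=\int dY\,\EE_Y\Big[e^{-\int_0^t\hat V-\ii\int_0^tb\cdot d\gamma}\sprod{\ph(\gamma_t)}{T_{0,t}\psi(\gamma_0)}\Big].
\end{equation}
In particular
\[ k^r_t(Y,Y'):=\sprod{1_{B(Y',r)}\Omega}{e^{-t\hat H}1_{B(Y,r)}\Omega} \]
is the Wiener integral of $e^{-\int\hat V-S}$ over the paths from $B(Y,r)$ to $B(Y',r)$.

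We realize $\F$ as a Gaussian $L^2$-space in which $\Omega=1$ and the $\phi(\ii f)$ with $f(-k)=\overline{f(k)}$ are the coordinate functions. Then $T_{s,t}$ preserves positivity \cite{H00}, and
\begin{equation}\label{eq:TO}
 T_{s,t}^*\Omega=e^{-S_{s,t}}e^{\phi(\ii f)-\|f\|^2/2},\qquad \|T_{s,t}^*\Omega\|=e^{-S_{s,t}+\|f\|^2/2},\qquad f=\iota_s^*K_{s,t}.
\end{equation}
By Lemma~\ref{lm:gs}, $H$ has a symmetric, normalized ground state $\psi_0\ge0$. Since $\hat\Sigma>E$, we have $W\psi_0\ne0$. We fix a set $\mathcal A\subset\supp W$ of positive measure on which $\|\psi_0(Y)\|$ and $1/\sprod{\Omega}{\psi_0(Y)}$ are bounded.

\subsection{Cutting and Gluing}

For a path of duration $t$ and an integer $0\le n<t$, let $n^+=\min(n+1,t)$ and $K_n^p=K^p_{n,n^+}$. We measure the size of the path by
\[ \xi_n=\sup_{n\le s\le n^+}|\gamma_s-\gamma_n|+\sum_p\big\||k|^{-3/4}K_n^p\big\|+\xi_n',\qquad\Xi=\sum_n\xi_n^2. \]
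The term $\xi'_n$ is at our disposal. It may be any finite sum of norms of integrals $\int_n^{n^+}\Phi(s-n,\gamma_s)\,d\gamma_s$ with values in Hilbert spaces, provided that the bounds on the integrands add up to at most $1$. No constant below depends on this choice. The following lemma is proved in the Appendix.

\begin{lemma}\label{lm:basic}
\begin{itemize}
\item[(i)] $\EE_Ye^{c\Xi}\le C^{t+1}$ for some $c>0$, and $\EE_Ye^{q\int|\hat V|}\le C_q^{t+1}$ for all $q$. For $t\ge1$ the kernel of $e^{t(\Delta-\hat V)}$ is at most $C^t$.
\item[(ii)] If $t,\kappa\ge1$ and $|Y-Y'|\le\kappa t$, then the paths from $Y$ to $Y'$ with $\Xi+\int|\hat V|\le C\kappa^2t$ have pinned Wiener measure at least $e^{-C\kappa^2t}$.
\item[(iii)] $|\sprod{K_n^p}{K_{n'}^{p'}}|\le C\xi_n\xi_{n'}(1+|n-n'|)^{-3/2}$. In particular $S\le C\Xi$.
\end{itemize}
\end{lemma}

From now on $R$ is a large parameter. We write $A\lesssim A'$ for $A\le e^{o(R)}A'$, and $\poly$ for any factor bounded by a power of $R$. Terms $o(R)$ are uniform in the paths. A path is \emph{regular} if $t+\Xi\le DR$, where $D$ is a large constant. Given $D_0$ and $M$, part (i) and H\"older's inequality allow us to choose $D$ so that irregular paths of duration at most $D_0R$ contribute at most $e^{-(M+1)R}$ to each integral below. An integer time $s$ is \emph{calm} if
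\[ \sum_{|n-s|\le R^{1/4}}\xi_n^2\le R^{5/6}. \]

\begin{lemma}[Cutting]\label{lm:cut}
A regular path moves by $O(R^{3/4})$ in a time $O(R^{1/2})$. Among any $R^{1/2}$ consecutive integer times there is a calm one. If $s$ is calm, $s'\le s$ is an integer and $s+1\le t$, then
\[ S_{s',t}=S_{s',s}+S_{s+1,t}+o(R),\qquad\|T_{s,t}^*\Omega\|\lesssim e^{-S_{s,t}}. \]
If $s'$ is calm as well and $s-s'\ge R^{1/2}$, then $\|T_{s',s}\|\lesssim e^{-S_{s',s}}$.
\end{lemma}

\begin{proof}
The first claim follows from the Cauchy--Schwarz inequality. The second holds because the sum defining calmness has average $O(R^{3/4})$ over such a set of times.

Let $f$ be one of the vectors $\iota_s^*K_{s',s}$, $\iota_s^*K_{s,t}$, $\iota_s^*K_{s+1,t}$. Since $|k|^\theta e^{-r|k|}\le Cr^{-\theta}$,
\[ \|f\|\le C\sum_n(1+|n-s|)^{-3/4}\xi_n\le C\big(R^{5/12}+R^{-1/16}\Xi^{1/2}\big)=o(R^{1/2}). \]
With \eqref{eq:TO} this bounds $\|T_{s,t}^*\Omega\|$. It also gives the formula for $S_{s',t}$, because $\|K_{s,s+1}\|\le CR^{5/12}$ and $\sprod{K_{s',s}}{K_{s+1,t}}=\sprod{\iota_s^*K_{s',s}}{\iota_s^*K_{s+1,t}}$.

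Finally let $r=s-s'$ and let $f$ be $\iota_s^*K_{s',s}$ or $\iota_{s'}^*K_{s',s}$. The same estimate with exponent $1/4$ gives $\||k|^{-1/2}f\|^2\le Cr^{1/2}\Xi$. The last claim now follows from \eqref{eq:T} and \eqref{eq:norm}.
\end{proof}

Let $L=\lceil R^{4/5}\rceil$. A \emph{link} is a path of duration in $[L,L+1]$ with $\Xi+\int|\hat V|\le C_1L$. By Lemma~\ref{lm:basic}(ii) we can fix $C_1$ so that the links of a given duration from $Y$ to any $Y'\in B(Y,3L)$ have pinned measure at least $e^{-C_1L}$.

\begin{lemma}[Gluing]\label{lm:glue}
Let a path consist of $q$ regular pieces and at most $q+1$ links, with a link between any two pieces. Let all parts but the last have integer duration. Then $S$ equals the sum of its values on the pieces, up to $q\,o(R)$. If $q\le3$ and the path begins with a link that starts in $\mathcal A$, then $\sprod{\Omega}{TW\psi_0(\gamma_0)}\gtrsim e^{-S}$.
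\end{lemma}

\begin{proof}
By Lemma~\ref{lm:basic}(iii), the terms of $S$ that involve a link add up to $O(q\sqrt{LR})$. Those coupling different pieces add up to $O(qRL^{-1/2})$. In the second statement the time $0$ is calm, so $f=\iota_0^*K$ has $\|f\|^2=o(R)$. For $\psi\ge0$ in $\F$, Jensen's inequality gives
\[ \sprod{e^{\phi(\ii f)}}{\psi}\ge\sprod{\Omega}{\psi}\exp\big(-\|f\|\,\|\psi\|/\sprod{\Omega}{\psi}\big). \]
Now use \eqref{eq:TO}.
\end{proof}

In particular, let $t_1,\dots,t_q\le D_0R$ be integers and $t=\sum t_c+(q+1)L$. Then
\begin{equation}\label{eq:glue}
 k^1_t(Y_0,Y_q)\ge e^{-q\,o(R)}\prod_{c=1}^qk^L_{t_c}(Y_{c-1},Y_c),
\end{equation}
provided that each factor is at least $e^{-MR}$. The proviso ensures that regular paths carry half of each factor.

\begin{lemma}\label{lm:green}
There is a constant $C_0$ such that, with $R=|X|$, $M=C_0+2$ and $D_0=(M+1)/(\hat\Sigma-\lambda)$, we have for $E\le\mu\le\lambda$
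\[ e^{-C_0R}\le\G_\mu(X)\lesssim\max_{t\in\N,\ t\le D_0R}e^{\mu t}k^L_t(0,X)\lesssim\G_\mu(X). \]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lm:basic}(ii), (iii), using durations in $[R,R+1]$. For the second we may drop all durations above $D_0R$, since $\hat H\geq\hat\Sigma$, and all irregular paths. For the remaining paths choose calm times $s'\in[1,2+R^{1/2}]$ and $s\in[t-2-R^{1/2},t-1]$. Then $\|T\|\le\|T_{s',s}\|\lesssim e^{-S_{s',s}}$. Integrate out the two end parts with the kernel bound of Lemma~\ref{lm:basic}(i). For the third inequality attach a link at each end, and let the duration of the last one vary over $[L,L+1]$.
\end{proof}

\subsection{External Fields}

Let $b_j$ be finitely many bounded, smooth, divergence free, complex vector fields, and let $\Rea z_j\ge0$. For an index set $J$ put $z_J=\sum_{j\in J}z_j$. For a family $(\ph_{J'})$ of vectors or operators put
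\[ \cV_J[\ph]=2\sum_{j\in J}b_j\cdot\Pi\,\ph_{J\setminus\{j\}}+2\sum_{\{j,j'\}\subset J}b_j\cdot b_{j'}\,\ph_{J\setminus\{j,j'\}}. \]
Define $U_\emptyset(t)=e^{-t\hat H}$, and $U_J(t)=-\int_0^te^{-(t-s)(\hat H-z_J)}\cV_J[U(s)]\,ds$ for $J\neq\emptyset$.

\begin{lemma}\label{lm:ins}
We have $\|U_J(t)\|\le C_{|J|}(1+t)^{|J|}e^{(\Rea z_J-\hat\Sigma)t}\prod_{j\in J}\|b_j\|_\infty$, and
\[ \sprod{\ph}{U_J(t)\psi}=e^{z_Jt}\int dY\,\EE_Y\Big[e^{-\int\hat V}\sprod{\ph(\gamma_t)}{T\psi(\gamma_0)}\prod_{j\in J}\Big(-\ii\int_0^te^{-z_js}b_j\cdot d\gamma_s\Big)\Big]. \]
\end{lemma}

\begin{proof}
The bound follows from $b_j\cdot\Pi=\Pi\cdot b_j$ and $\|e^{-s\hat H}\Pi\|\le C(1+s^{-1/2})e^{-s\hat\Sigma}$. By the Markov property, \eqref{eq:FK} extends to real fields that are piecewise constant in time. Apply it to $\sum_j\theta_j\beta_j(s)$, and differentiate once in each $\theta_j$ at $0$, using Duhamel's formula. Both sides of the resulting identity are multilinear in the $\beta_j$ and continuous under uniform convergence. So it extends to $\beta_j(s)=e^{-z_js}b_j$.
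\end{proof}

\section{Multi-Photon States}\label{sec:photons}

In this section we prove Theorem~\ref{thm:low}. The upper bound is contained in Theorem~\ref{thm:abs}. For the lower bound we use the notation of Lemma~\ref{lm:green}. Let first $\lambda>E$, and fix $\mu$ in the interior of $I$ with $(\lambda-\mu)D_0\le\eps/2$. Then
\begin{equation}\label{eq:mu}
 \G_\lambda(X)\lesssim e^{\eps R/2}\G_\mu(X).
\end{equation}
We shall use $2m$ photons of frequency $\omega=(\mu-E)/(2m)\le1$. They come in pairs, and pair $j$ has angular momentum $\ell_j$, an even integer nearest to $\eps_jR$.

The parameters are chosen in the following order. The number $m$ is fixed in Step~3. Then $\eps_m$ is taken small, then $\eps_{m-1}$ small depending on $\eps_m$, and so on. In particular $2m\ell_{j-1}\le\ell_j$. Finally $R\to\infty$. In Steps~1 and~2 it is essential that the constants $C,C_2,C_3,C_4,C_*$ depend neither on $m$ nor on the $\eps_j$. The factors $\poly$ and $e^{o(R)}$ may depend on them.

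\medskip
{\bf Step 1.} Let $P_\ell$ be the Legendre polynomial and $\mathrm j_\ell$ the spherical Bessel function. For $n\in S^2$ let $\mathsf Y_\ell(n)=\ell^{-1}P_\ell'(n_3)\,n\times e_3$, and define
\[ \mathsf b_\ell(x)=\frac1{4\pi\ii^\ell}\int_{S^2}e^{\ii n\cdot x}\mathsf Y_\ell(n)\,dn=\mathrm j_\ell(|x|)\mathsf Y_\ell(x/|x|),\qquad b_j(X)=\big(\mathsf b_{\ell_j}(\omega x_p)\big)_{p=1}^N . \]
The field $\mathsf b_\ell$ is real and divergence free, and $\Delta\mathsf b_\ell=-\mathsf b_\ell$. Put $r_j=\ell_j/(2\omega)$. We claim:
\begin{itemize}
\item[(a)] $|\mathsf b_\ell(x)|\le\min(1,|x|^\ell/\ell!)$.
\item[(b)] For each $Y\in\partial B(0,r_j)$ there is a set $\mathcal Y\subset B(Y,1)$ of measure at least $e^{-C\ell_j}$ on which $|b_j|\ge e^{-C\ell_j}$.
\end{itemize}

\emph{Proof of Step 1.} Bernstein's inequality gives $|\mathsf Y_\ell|\le1$. So $\mathsf b_\ell$ and its partial derivatives are bounded by $1$, and (a) follows from $|\mathrm j_\ell(s)|\le s^\ell/(2\ell+1)!!$.

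The positive zeros $s_n$ of $\mathrm j_\ell$ exceed $\ell$ and satisfy $\sum s_n^{-2}=1/(4\ell+6)$. Hence
\[ \mathrm j_\ell(\ell/2)=\frac{(\ell/2)^\ell}{(2\ell+1)!!}\prod_n\Big(1-\frac{\ell^2}{4s_n^2}\Big)\ge6^{-\ell}e^{-\ell/8}. \]
Let $P(\theta)=P_\ell(\cos\theta)$. By Legendre's equation, $P^2+P'^2/(\ell(\ell+1))$ is minimal at $\theta=\pi/2$, where it is at least $(\ell+1)^{-2}$. Now $|\mathsf b_\ell|=|\mathrm j_\ell P'|/\ell$, and the radial component of $\operatorname{curl}\mathsf b_\ell$ has modulus $(\ell+1)|\mathrm j_\ell P|/|x|$. So $|\mathsf b_\ell|+|\nabla\mathsf b_\ell|\ge e^{-C\ell}$ on the sphere $|x|=\ell/2$. Taylor's formula gives (b).

\medskip
{\bf Step 2.} Let $Z_j=\int_0^te^{-\omega s}b_j(\gamma_s)\cdot d\gamma_s$, and write
\[ \int\dm\,(\cdots)=\int_0^\infty dt\int dY\,\EE_Y\big[e^{\mu t-\int_0^t\hat V}\chi_X(\gamma_t)(\cdots)\big]. \]
For $0\le i\le m$ define
\begin{align*}
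 \cN_i&=e^{-MR}+\int\dm\,\sprod{\Omega}{TW\psi_0(\gamma_0)}\prod_{j>i}Z_j^2,\\
 \cM_i&=e^{-MR}+\sup_\ph\int_{t\le D_0R}\dm\,\ph(\gamma_0)\|T^*\Omega\|\prod_{j>i}Z_j^2,
\end{align*}
where $\ph\geq0$ ranges over the unit ball of $L^2(\supp W)$. All integrands are non-negative. We claim that, for some $C_*$ and all $1\le i\le m$,
\begin{equation}\label{eq:key}
 \G_\mu(X)\lesssim\cN_m,\qquad\cN_i\lesssim\cM_i\lesssim e^{C_*\ell_i}\cN_{i-1}.
\end{equation}

\emph{Proof of Step 2.} The first inequality follows from Lemmas~\ref{lm:green} and~\ref{lm:glue}, by attaching an initial link from $\mathcal A$ and a final link to $B(X,1)$. The second holds because, by Lemma~\ref{lm:ins}, durations above $D_0R$ contribute at most $e^{-MR}$ to $\cN_i$.

We turn to the third. Paths of duration at most $(D_0+1)R$ have mass at most $e^{CR}$ for the measure $\ph(\gamma_0)\,\dm$. Fix $M'\ge C+M+1$. Let $\mathcal B=B(0,C_3r_i)$, with $C_3\ge2$ to be fixed below. By (a) we have $|b_j|\le e^{-M'R}$ on $\mathcal B$ for all $j>i$, once $\eps_i$ is small enough. We include in $\xi_n'$ the integrals of the fields
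\[ e^{-\omega(s-n)}b_j\quad(j\ge i),\qquad e^{-\omega(s-n)}e^{M'R}1_{\mathcal B}b_j\quad(j>i), \]
each divided by $2mN$. On paths with $t+\Xi=O(R)$ we then have $|Z_j|\le\poly$ for $j\geq i$. Suppose that such a path stays in $\mathcal B$ up to an integer time $\sigma$, and call the rest its \emph{outer piece}. Then
\begin{equation}\label{eq:outer}
 Z_j=e^{-\omega\sigma}Z_j(\text{outer piece})+O(\poly\;e^{-M'R})\qquad(j>i).
\end{equation}
By the choice of $M'$, this error changes the integrals below by at most $e^{-MR}$.

We first cut the paths in $\cM_i$. A regular path leaves $B(0,r_i)$ for the first time at a time of order $R$. It does so within distance $1$ of one of polynomially many points $Y\in\partial B(0,r_i)$. Choose a calm $s'\in[1,2+R^{1/2}]$, and a calm $s''$ such that $s''+1$ precedes the exit time by at most $2+R^{1/2}$. By Lemma~\ref{lm:cut},
\[ \|T^*\Omega\|\le\|T_{s',t}^*\Omega\|\lesssim e^{-S_{s',s''}-S_{s''+1,t}}. \]
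Use \eqref{eq:outer}, and integrate out the intervals $[0,s']$ and $[s'',s''+1]$ with the kernel bound of Lemma~\ref{lm:basic}(i). There are only polynomially many choices of $Y,s',s''$. So for some $Y$ and some integer $s$,
\begin{equation}\label{eq:IO}
 \cM_i\lesssim e^{-MR}+\mathcal I\,\mathcal O .
\end{equation}
Here $\mathcal O$ is the integral of $e^{-S}\prod_{j>i}Z_j^2\,\dm$ over the regular paths that start in $B(Y,L)$ and have $t\le D_0R$. The factor $\mathcal I$ is the Wiener integral of $e^{\nu s-\int\hat V-S}$ over the regular paths of duration $s$ that run within $\mathcal B$ from $B(0,L)$ to $B(Y,L)$. We call these \emph{inner pieces}. The energy $\nu=\mu-2(m-i)\omega$ lies in $[E,\lambda]$.

Next we shorten the inner piece. We have $\mathcal I\le e^{\lambda s}k_s^L(0,Y)\le\poly\;e^{-(\hat\Sigma-\lambda)s}$. For the duration $s=\lceil r_i\rceil$, on the other hand, the paths of Lemma~\ref{lm:basic}(ii) give $\mathcal I\ge e^{-Cr_i}$. They move by at most $Cr_i$, and we fix $C_3$ so that they stay in $\mathcal B$. Hence we may assume in \eqref{eq:IO} that $s\le C_2r_i$. Then $\omega s\le C_2\ell_i$.

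Now we bound $\cN_{i-1}$ from below. We keep only the paths that consist of the following six parts:
\begin{itemize}
\item a link starting in $\mathcal A$, and an inner piece;
\item a link to a point $Y'\in\mathcal Y$, and a Brownian step of duration $1$;
\item a third link, and an outer piece as in $\mathcal O$.
\end{itemize}
All links have duration $L$. We require the step to be \emph{tame}, which means $\Xi+\int|\hat V|\le C_4\ell_i$. By Lemma~\ref{lm:basic}(i) this fails with probability at most $Ce^{-cC_4\ell_i}$. By Lemma~\ref{lm:glue} and \eqref{eq:outer}, the integrand of $\cN_{i-1}$ is then $\gtrsim e^{-CC_4\ell_i}Z_i^2$ times the product of the integrands of $\mathcal I$ and $\mathcal O$, up to the error already discussed. The links have measure $e^{-o(R)}$, and $\mathcal Y$ has measure at least $e^{-C\ell_i}$.

It remains to bound the average of $Z_i^2$ from below. Fix all parts except the step and the third link, and let $\gamma$ now denote the step. By Jensen's inequality, the average of $Z_i^2$ over the third link is at least $Z^2$, where
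\[ Z=\zeta(\gamma_1)+e^{-\omega(s+2L)}\int_0^1e^{-\omega r}b_i(\gamma_r)\cdot d\gamma_r \]
with a function $|\zeta|\le\poly$. We set $\zeta=0$ at points that no tame step reaches. The Gaussian vector
\[ \Theta=2\gamma_{1/2}-\gamma_0-\gamma_1=\int_0^1\operatorname{sgn}(\tfrac12-r)\,d\gamma_r \]
is centered and independent of $\gamma_1$. It\^o's isometry and $\Delta b_i=-\omega^2b_i$ therefore give
\[ \EE_{Y'}[\Theta Z]=2e^{-\omega(s+2L)}\,b_i(Y')\int_0^1\operatorname{sgn}(\tfrac12-r)e^{-(\omega+\omega^2)r}\,dr . \]
The last integral is positive and independent of $R$. So by (b), $|\EE_{Y'}[\Theta Z]|\ge e^{-C\ell_i}$ for large $R$. The steps that are not tame contribute at most $\poly\;e^{-cC_4\ell_i/2}$ to this expectation, and we fix $C_4$ so that this is negligible. The Cauchy--Schwarz inequality now gives $\EE_{Y'}[1_{\rm tame}Z^2]\ge e^{-C\ell_i}$. Thus $\mathcal I\,\mathcal O\lesssim e^{C_*\ell_i}\cN_{i-1}$, and \eqref{eq:key} follows from \eqref{eq:IO}.

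\medskip
{\bf Step 3.} We construct a vector $\Psi$ with
\begin{equation}\label{eq:Psi}
 \|\Psi\|\le e^{7mC_*\ell_m},\qquad\|(1-1_I(H))\Psi\|\le e^{-cR^2},
\end{equation}
whose vacuum component can be computed.

Fix $a>0$ with $a^2<\hat\Sigma-\lambda$. Choose $m$ so that $2\omega\le\min(1,\Lambda,ae^{-13C_*})$. Choose $0<\delta\le\omega/2$ with $[\mu-4m\delta,\mu+4m\delta]\subset I$. Let $\eta_j=e^{-3C_*\ell_j}$, $z_j=\omega+\ii\eta_j$, and
\[ \mathsf h(s)=\exp\big(R^2[\ii(s-\omega)-(s-\omega)^2]\big). \]
Define photon wave functions $f_j$ and $h_j=(|k|-z_j)f_j$ by
\[ f_j(k)=\frac{1_{\{||k|-\omega|\le\delta\}}\,\mathsf h(|k|)}{2\pi\ii\,(|k|-z_j)}\ \frac{\mathsf Y_{\ell_j}(k/|k|)}{4\pi\ii^{\ell_j}\sqrt\alpha\,|k|^{3/2}}. \]
This is where $\alpha>0$ is used. The commutator $\tilde b_j=[\Pi,a^*(f_j)]$ is the divergence free vector field with components
\[ \frac1{2\pi\ii}\int_{\omega-\delta}^{\omega+\delta}\frac{\mathsf h(s)}{s-z_j}\,\mathsf b_{\ell_j}(sx_p)\,ds . \]
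By (a),
\begin{equation}\label{eq:bt1}
 \|\tilde b_j\|_\infty\le\poly,\qquad\|e^{-a|\cdot|}\tilde b_j\|_\infty\le\poly\;(2\omega/a)^{\ell_j}.
\end{equation}
On the upper half of the circle $|s-\omega|=\delta$ we have $|\mathsf h(s)|\le e^{-\delta^2R^2}$ and $|\mathsf b_\ell(sx)|\le e^{\delta|x|}$. Move the contour there. The residue is $\mathsf h(z_j)\mathsf b_{\ell_j}(z_jx_p)$, and so
\begin{equation}\label{eq:bt2}
 |\tilde b_j(Y)-b_j(Y)|\le\poly\;\eta_j\qquad\text{for }|Y|\le R^{3/2}.
\end{equation}
For $h_j$ there is no pole, and the same contour gives
\begin{equation}\label{eq:bt3}
 \big|[\Pi,a^*(e^{\ii t|k|}h_j)](Y)\big|\le Ce^{-\delta^2R^2+\delta|Y|}\qquad\text{for all }t\ge0 .
\end{equation}

Let $\cJ$ be an index set with two elements of each \emph{level} $j=1,\dots,m$. An element carries the objects $f_j,z_j,\tilde b_j$ of its level. Form $\cV_J$ and $U_J$ with the fields $\tilde b_j$. For $J\subset\cJ$ define $\psi_\emptyset=\psi_0$ and
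\[ \psi_J=-(H-E-z_J)^{-1}\cV_J[\psi],\qquad\Psi_J=\sum_{J'\subset J}\Big(\prod_{j\in J\setminus J'}a^*(f_j)\Big)\psi_{J'} . \]
Put $\Psi=\Psi_\cJ$. Its vacuum component is that of $\psi_\cJ$.

\emph{Proof of \eqref{eq:Psi}.} Commute $H$ through the creation operators; Appendix~\ref{app:fock} justifies this. The terms produced by $\Pi^2$ cancel those produced by the equations for the $\psi_{J'}$. What remains is
\begin{equation}\label{eq:rec}
 \Psi_J=(H-E-z_J)^{-1}\sum_{j\in J}a^*(h_j)\Psi_{J\setminus\{j\}}\qquad(J\neq\emptyset).
\end{equation}
The $a^*(h_j)$ are bounded from the form domain $Q$ of $H$ to $\H$, uniformly in $R$. The resolvents are $O(1/\eta_m)$ from $\H$ to $Q$. So $\|\Psi\|=O(\eta_m^{-2m})$, which gives the first bound.

Let $\mathsf P_n$ be the spectral projection of $H$ for $\{s:|s-E-n\omega|\le2n\delta\}$. For $n<2m$ consider the bounded function
\[ \mathsf X(t)=(1-\mathsf P_{n+1})e^{-\ii tH}a^*(e^{\ii t|k|}h_j)e^{\ii tH}\mathsf P_n . \]
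Its derivative is obtained by replacing the creation operator with $-2\ii b\cdot\Pi$, where $b$ is the field in \eqref{eq:bt3}. By \eqref{eq:CT2}, $\|\mathsf X'(t)\|=O(e^{-\delta^2R^2})$ for $t\ge0$. By the choice of the projections, the Fourier transform of $\mathsf X$ vanishes on $(-\delta,\delta)$. So $\mathsf X$ has a bounded primitive, by Bohr's inequality. Averaging over $[0,t]$ gives $\|\mathsf X(0)\|=O(t^{-1}+te^{-\delta^2R^2})$, and hence $\|\mathsf X(0)\|=O(e^{-\delta^2R^2/2})$. By \eqref{eq:rec} and induction,
\[ \|(1-\mathsf P_{|J|})\Psi_J\|_Q=O(\eta_m^{-|J|}e^{-\delta^2R^2/2}). \]
Since $\mathsf P_{2m}\le1_I(H)$, this proves \eqref{eq:Psi}.

\medskip
{\bf Step 4.} If $J\ne\emptyset$ and $i$ is the highest level in $J$, then $\|\psi_J\|\le\eta_i$ for large $R$.

\emph{Proof of Step 4.} The vector $\psi_J$ is a finite sum of products of resolvents and vertices applied to $\psi_0$. In each product, starting from $\psi_0$, find the first vertex that contains a field of level $i$. Up to that vertex we estimate with the weight $e^{a|X|}$, using \eqref{eq:CT1} and \eqref{eq:CT2}. At that vertex we give up the weight and gain the factor $(2\omega/a)^{\ell_i}\le e^{-13C_*\ell_i}$ from \eqref{eq:bt1}.

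At most two resolvents belong to index sets that contain only level $i$. Each of them costs $O(1/\eta_i)$. Every other resolvent costs $O(1/\eta_{i-1})$, and $\eta_{i-1}^{-2m}\le\eta_i^{-1}$. Hence $\|\psi_J\|\le\poly\;\eta_i^{-3}e^{-13C_*\ell_i}\le\eta_i$.

\medskip
{\bf Step 5.} For large $R$ we have $|\sprod{\chi_X\Omega}{\Psi}|\ge\cN_0/2$.

\emph{Proof of Step 5.} For every $J$, including $\emptyset$, we have $(\hat H-E-z_J)\psi_J=W\psi_J-\cV_J[\psi]$. By induction on $|J|$ this gives
\[ \psi_\cJ=\sum_{J\subset\cJ}\int_0^\infty e^{(E+z_J)t}\,U_{\cJ\setminus J}(t)W\psi_J\,dt . \]
Put $\tilde Z_j=e^{\ii\eta_jt}\int_0^te^{-z_js}\tilde b_j\cdot d\gamma_s$. Since $E+\Rea z_\cJ=\mu$, Lemma~\ref{lm:ins} yields
\begin{multline}\label{eq:amp}
 \sprod{\chi_X\Omega}{\Psi}=\sum_{J\subset\cJ}\int_{t\le D_0R}\dm\,e^{\ii t\Ima z_J}\sprod{\Omega}{TW\psi_J(\gamma_0)}\prod_{j\in\cJ\setminus J}(-\ii\tilde Z_j)\\ +O(e^{-MR}).
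\end{multline}
By \eqref{eq:bt1}, \eqref{eq:bt2} and the exponential martingale inequality, we have $|Z_j|+|\tilde Z_j|\le\poly$ and $|\tilde Z_j-Z_j|\le\poly\;\eta_j$ outside an event of probability $O(e^{-cR^2})$. This event may be dropped. On its complement, telescoping from the highest level gives
\[ \Big|\prod_{j>i}\tilde Z_j^2-\prod_{j>i}Z_j^2\Big|\le\poly\sum_{i'>i}\eta_{i'}\prod_{j>i'}Z_j^2 , \]
where the products run over levels.

The term $J=\emptyset$ in \eqref{eq:amp} thus equals $(-1)^m\cN_0$, up to an error
\begin{equation}\label{eq:err}
 O(e^{-MR})+\poly\sum_{i=1}^m\eta_i\cM_i .
\end{equation}
If $J$ has highest level $i$, then $\cJ\setminus J$ contains both elements of every level $j>i$. Bound the remaining factors $\tilde Z_j$ by $\poly$ and use Step~4. This shows that the term of $J$ is also bounded by \eqref{eq:err}.

By \eqref{eq:key}, $\cM_i\lesssim e^{2C_*\ell_i}\cN_0$, whereas $\eta_i=e^{-3C_*\ell_i}$. Also by \eqref{eq:key},
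\begin{equation}\label{eq:N0}
 \cN_0\gtrsim e^{-2C_*\ell_m}\G_\mu(X)\ge e^{-(C_0+1)R}.
\end{equation}
Since $M=C_0+2$, the expression \eqref{eq:err} is $o(\cN_0)$. This proves Step~5.

\medskip
Step~5, \eqref{eq:Psi} and \eqref{eq:N0} give $\|\chi_X1_I(H)\|\gtrsim e^{-9mC_*\ell_m}\G_\mu(X)$. For small $\eps_m$ this and \eqref{eq:mu} prove Theorem~\ref{thm:low} when $\lambda>E$. For $\lambda=E$ take $\mu=E$ and $m=0$. Then $\cN_0=e^{-MR}+\sprod{\chi_X\Omega}{\psi_0}$, and the first inequality of \eqref{eq:key} is the assertion. \qed

\section{Cluster Hamiltonians}\label{sec:clusters}

In this section we prove Theorem~\ref{thm:rho}. Lemmas~\ref{lm:basic} and \ref{lm:cut}, the bound \eqref{eq:glue} and the estimate \eqref{eq:davies} apply equally to $H_n$ and $H_n^0$, with the appropriate lower bound in place of $\hat\Sigma$. The constants $M$ and $D_0$ are now as large as needed.

\medskip
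{\bf Step 1.} The limit \eqref{eq:L} exists locally uniformly and is continuous, with
\[ E_n^0+n|u|^2/4\le\cL_n(u)\le C(1+|u|^2),\qquad\cL_n(0)=E_n^0 . \]
Moreover $-t^{-1}\log\sprod{\chi_0\Omega}{e^{-tH_n}\chi_0\Omega}\to E_n$.

\emph{Proof of Step 1.} Let $a_t(u)$ be the quantity whose limit is taken in \eqref{eq:L}. By \eqref{eq:davies} and Lemma~\ref{lm:basic}, it obeys the stated bounds up to $o(1)$. Let $|u'-u|\le\delta\le1/2$, let $R\in\N$ be large, and let $t\gg R$. In \eqref{eq:glue} take $\lfloor(1-\delta)t/R\rfloor$ translates of $k_R^1(0,R\mathbf u)$. A time of order $\delta t$ and a distance $O(\delta t)$ remain to be covered. We cover them by further factors of duration at most $R$, which we estimate by Lemma~\ref{lm:basic}(ii). This gives
\[ \limsup_{t\to\infty}\sup_{|u'-u|\le\delta}a_t(u')\le a_R(u)+C\delta+o(1)\qquad(R\to\infty), \]
locally uniformly in $u$. Hence the upper and lower limits of $a_t(u')$, as $t\to\infty$ and $u'\to u$, agree. This is locally uniform convergence to a continuous function.

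By \eqref{eq:glue}, the exponential rate of $k^r_t(0,0)$ does not depend on $r\ge1$. The vectors dominated by a multiple of some $1_{B(0,r)}\Omega$ are dense, and the semigroup preserves positivity. So this rate is the bottom of the spectrum, both for $H_n$ and for $H_n^0$.

\medskip
{\bf Step 2.} Let $Y\ne0$ and $\kappa>1$, and let $h>0$ be small. If $U\in\mathcal T_Y$, $|U|\le h$, and $t\in\N$ satisfies $h/\kappa\le t/R\le\kappa h$, then uniformly in $t$
\begin{equation}\label{eq:local}
 \log k^1_t(RY,RY+RU)=-t\,\cL(Y,RU/t)+o(R).
\end{equation}

\emph{Proof of Step 2.} Let $V_c$ and $S_c$ be the potential and the action of cluster $c$ alone, with $v$ included only for $c=0$. If we replace $\hat V$ by $\sum V_c$ and $S$ by $\sum S_c$, the path integral factorizes. It then satisfies \eqref{eq:local}, by Step~1. We show that the replacement costs only a factor $e^{o(R)}$.

Both integrals are at least $e^{-C_\kappa hR}$. Let $4\delta$ be the least distance between distinct points among $0,y_1,\dots,y_N$. Paths that leave $B(RY,\delta R)$ contribute at most $Ce^{Ct-c\delta^2R^2/t}$, which is negligible for small $h$. So it suffices to consider regular paths in $B(RY,\delta R)$. On them $\hat V-\sum V_c=o(1)$, by (H).

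Split $\iota_0G_0=G'+G''$, where $G'$ is the part whose Fourier transform in $k$ is supported in the ball of radius $\sqrt R$. Then $\eps_R:=\|G''\|\to0$. Since $\iota_sG_x=e^{-\ii sk_0-\ii k\cdot x}\iota_0G_0$, this splits each $K_n^p$ into two parts. The first parts are mutually orthogonal for particles of different clusters. We include the second parts in $\xi_n'$, divided by $N\sqrt\alpha\,\eps_R$. For $p,p'$ in different clusters, Lemma~\ref{lm:basic}(iii) then improves to
\[ |\sprod{K_n^p}{K_{n'}^{p'}}|\le C\xi_n\xi_{n'}\min\big(\eps_R,(1+|n-n'|)^{-3/2}\big). \]
Thus $|S-\sum S_c|\le C\eps_R^{1/3}\Xi=o(R)$, and \eqref{eq:local} is proved.

\medskip
Taking $U=0$ gives $\cL(Y,0)\ge\hat\Sigma$. This holds for every $\hat\Sigma<\Sigma$. With Step~1 we obtain $\cL(Y,U)\ge\Sigma+|U|^2/4$. In particular, for $U\neq0$ the infimum defining $F_\lambda(Y,U)$ is attained at a $t$ comparable to $|U|$, and $F_\lambda(Y,\cdot)$ is continuous and positively homogeneous.

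\medskip
{\bf Step 3.} As $R\to\infty$, the functions
\[ d_R(Y,Y')=-\frac1R\log\sup_{t\in\N}e^{\lambda t}k^1_t(RY,RY') \]
satisfy $d_R(0,Y)\to\rho_\lambda(Y)$, locally uniformly in $Y$.

\emph{Proof of Step 3.} All error terms here are locally uniform. By \eqref{eq:davies} and Lemma~\ref{lm:basic},
\[ c|Y-Y'|-o(1)\le d_R(Y,Y')\le C|Y-Y'|+o(1). \]
The same estimates show that the supremum is attained at a $t=O(R)$, which is comparable to $R|Y-Y'|$ if $Y\neq Y'$. The function $d_R$ is symmetric. By \eqref{eq:glue} it obeys the triangle inequality up to $o(1)$. So every sequence $R\to\infty$ has a subsequence along which $d_R$ converges locally uniformly to a metric $d$, and $d$ is equivalent to the Euclidean metric.

Let $0<r<|Y-Y''|$. Cut each regular path from $RY$ to $RY''$ at a calm time near its first exit from the Euclidean ball of radius $rR$ about $RY$. By Lemma~\ref{lm:cut} and \eqref{eq:glue} we find $Y'$ with $|Y-Y'|=r$ and $d(Y,Y')+d(Y',Y'')=d(Y,Y'')$. Since $d$ is complete, it is therefore a length metric, by Menger's theorem. The $d$-length of a Lipschitz curve $y$ is the integral of its metric speed $\lim_{s'\to s}d(y(s),y(s'))/|s'-s|$, which exists almost everywhere \cite[Theorem~2.7.6]{BBI}.

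By Step~2, $d(Y,Y+U)=F_\lambda(Y,U)$ for $Y\ne0$ and small $U\in\mathcal T_Y$. There are only finitely many cluster decompositions. So all but countably many $s$ are limits from the right of times $s'$ at which $y(s')$ has the same clusters as $y(s)$. For these times $y(s')-y(s)\in\mathcal T_{y(s)}$. Hence the metric speed equals $F_\lambda(y,\dot y)$ almost everywhere, and $d(0,\cdot)=\rho_\lambda$. This limit does not depend on the subsequence.

\medskip
By Lemma~\ref{lm:green} and \eqref{eq:glue}, $\log\G_\lambda(RY)=-R\,d_R(0,Y)+o(R)$ uniformly for $|Y|=1$. Theorem~\ref{thm:rho} follows. \qed

\appendix
\section{Auxiliary Estimates}

\begin{proof}[Proof of Lemma~\ref{lm:basic}]
(i) Note that $|k|^{-3/4}G_0$ is square integrable. So each summand of $\xi_n$ is the norm, or the maximal norm, of a continuous Hilbert space valued martingale with bounded quadratic variation. Such a quantity has Gaussian tails, with constants that do not depend on the dimension \cite{KS}. By convexity, the conditional expectation of $e^{c\xi_n^2}$ given the path up to time $n$ is at most $C$. Now iterate. The other two statements hold for all potentials of Kato class \cite[Part~B]{Si}, and $v,w\in L^2+L^\infty$.

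(ii) The Brownian bridge has the drift $(Y'-\gamma_s)/(t-s)$, whose $L^2$-norm is at most $\kappa+C(t-s)^{-1/2}$. So $\EE\,\xi_n^2\le C\kappa^2$. Since $v,w\in L^2+L^\infty$, we also have $\EE|\hat V(\gamma_s)|\le C+C\min(s,t-s)^{-3/4}$. By Markov's inequality the event in question has bridge probability at least $1/2$. The heat kernel is at least $e^{-C\kappa^2t}$.

(iii) For $n'>n+1$ the inner product equals $\sprod{\iota_{n+1}^*K_n^p}{e^{-(n'-n-1)|k|}\iota_{n'}^*K_{n'}^{p'}}$, and $|k|^{3/2}e^{-r|k|}\le Cr^{-3/2}$. For $|n-n'|\le1$ use $|k|\le\Lambda$.
\end{proof}

Let $a^2<\hat\Sigma-\lambda$, and let $\zeta$ range over a bounded subset of $\{\Rea\zeta\le\lambda\}$. By the Combes--Thomas argument, as in the proof of \cite[Theorem~1]{G}, the operator $e^{a|X|}(\hat H-\zeta)^{-1}e^{-a|X|}$ is uniformly bounded from $\H$ to $Q$. Since $(H-\zeta)^{-1}=(\hat H-\zeta)^{-1}(1+W(H-\zeta)^{-1})$, we obtain
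\begin{equation}\label{eq:CT1}
 \|e^{a|X|}(H-\zeta)^{-1}e^{-a|X|}\|_{\H\to Q}\le C/|\Ima\zeta| .
\end{equation}
Since $E_\lambda(H)=(\hat H-\lambda)^{-1}(W+H-\lambda)E_\lambda(H)$, we obtain from \eqref{int:old} that
\begin{equation}\label{eq:CT2}
 \|e^{a|X|}E_\lambda(H)\|_{\H\to Q}<\infty .
\end{equation}

The next lemma is the theorem of Griesemer, Lieb and Loss \cite{GLL} in our setting. As they treat electrons, we include a proof. It combines the hypercontractivity argument of Gross \cite{Gr} with the soft photon bound of \cite{BFS3,GLL}.

\begin{lemma}\label{lm:gs}
If $E<\Sigma$, then $H$ has a ground state $\psi_0\ge0$ that is symmetric in the particles.
\end{lemma}

\begin{proof}
Let $N_f$ be the number operator. Suppose that $\psi_n\ge0$ are normalized, that $\sprod{\psi_n}{N_f\psi_n}\le C$, and that $\sprod{\psi_n}{H\psi_n}\le\hat\Sigma-c$. We claim that $\psi_n$ has a non-zero weak limit point. Indeed $\sprod{\psi_n}{W\psi_n}\ge c$, and $\|\psi_n(\cdot)\|$ is bounded in $H^1$, hence in some $L^p$ with $p>2$. So on a subset of $\supp W$ of measure at least $c'$, the vector $\ph=\psi_n(Y)$ satisfies $\|\ph\|\ge c'$ and $\sprod{\ph}{N_f\ph}\le C'$. By Jensen's inequality, hypercontractivity and H\"older's inequality,
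\[ \|\ph\|_2^2\,e^{-\sprod{\ph}{N_f\ph}/\|\ph\|_2^2}\le\sprod{\ph}{e^{-N_f}\ph}\le\|\ph\|_{3/2}^2\le\|\ph\|_1^{2/3}\|\ph\|_2^{4/3}. \]
Thus $\sprod{\Omega}{\ph}=\|\ph\|_1\ge c''$ on that subset, which proves the claim.

The semigroup of $H^\sigma=H+\sigma N_f$ preserves positivity, so $H^\sigma$ has a non-negative minimizing sequence. Its least energy $E^\sigma$ tends to $E$ as $\sigma\downarrow0$. By the claim, $H^\sigma$ has a normalized ground state $\psi^\sigma\ge0$ for small $\sigma>0$. The identity $\psi^\sigma=(\hat H+\sigma N_f-E^\sigma)^{-1}W\psi^\sigma$ bounds $|X|\psi^\sigma$ and $|X|\Pi\psi^\sigma$ uniformly in $\sigma$. The pull-through formula reads
\[ (H^\sigma-E^\sigma+|k|+\sigma)a(k)\psi^\sigma=-2\sqrt\alpha\sum_pG_{x_p}(k)\cdot\Pi_p\psi^\sigma . \]
Use $|G_x(k)-G_0(k)|\le C|k|^{1/2}|x|$ and $2\Pi_p\psi^\sigma=\ii(H^\sigma-E^\sigma)x_p\psi^\sigma$. This gives $\|a(k)\psi^\sigma\|\le C|k|^{-1/2}1_{\{|k|\le\Lambda\}}$. So the claim applies again as $\sigma\downarrow0$, and the limit point is a ground state of $H$. Finally, sum it over all permutations of the particles.
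\end{proof}

\section{Creation Operators}\label{app:fock}

Let $b=e^{-r|k|}$ with $r>0$, and let $g=(1-b)^{-1}f\in\h$. Conjugating $\Gamma(b)$ with the Weyl operator $e^{a^*(g)-a(g)}$ gives $e^{-\sprod{f}{g}}e^{a^*(f)}\Gamma(b)e^{a(f)}$. Since $\|\Gamma(b)\|=1$ and $(1-e^{-s})^{-1}\le1+1/s$, it follows that
\begin{equation}\label{eq:norm}
 \|e^{a^*(f)}e^{-rH_f/2}\|^2\le\exp\big(\|f\|^2+r^{-1}\||k|^{-1/2}f\|^2\big).
\end{equation}
By approximation this holds whenever the right side is finite.

Let $\mathcal D$ be the space of all $\psi$ with $H_f^n\psi\in D(H)$ for every $n\geq0$. Because of the ultraviolet cutoff, $e^{\ii sH_f}He^{-\ii sH_f}$ depends smoothly on $s$ as an operator from $D(H)$ to $\H$. So all iterated commutators of $H_f$ with $(H-\zeta)^{-1}$ are bounded from $\H$ to $D(H)$. Hence the resolvent maps $D(H_f^n)$ into $D(H_f^{n+1})$, and it maps $\bigcap_nD(H_f^n)$ into $\mathcal D$. It follows that $\mathcal D$ contains all states of bounded energy and all the vectors $\psi_J$. For $f\in\h$ of compact support, $a^*(f)$ leaves $\mathcal D$ invariant, and on $\mathcal D$
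\[ [H,a^*(f)]=a^*(|k|f)+2\,[\Pi,a^*(f)]\cdot\Pi . \]
These facts justify the commutations in Section~\ref{sec:photons}.

\end{document}
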